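\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dreg}{\overline{\dim}_{\mathrm{reg}}\,}
\newcommand{\uloc}{\overline{\dim}_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Doubling with overlaps]{Doubling and the upper regularity dimension of self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $\lambda\in(1/2,1)$, whether the Bernoulli convolution $\nu_\lambda$ is doubling, and we compute its upper regularity (Assouad) dimension. The non-doubling parameters form a nowhere dense null set of Hausdorff dimension one, whose supremum is the reciprocal of the Komornik--Loreti constant. This disproves a conjecture of Wang and Yang. For general self-similar measures supported on an interval we give doubling criteria and a dimension formula which need no separation condition, and we locate the phase transition for doubling at typical parameters. For example, for almost every $\lambda$ the Bernoulli convolution with bias $p$ is doubling if $1-\lambda<p<\lambda$, and is not doubling if $p<1-\lambda$ or $p>\lambda$.
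\end{abstract}

\maketitle

\section{Doubling, overlaps and the upper regularity dimension}

A Borel probability measure $\mu$ with compact support $F\subset\mathbb{R}$ is \emph{doubling} if the ratio $\mu(B(x,2r))/\mu(B(x,r))$ is bounded over $x\in F$ and $r>0$. All balls are open. The \emph{upper regularity dimension} of \cite{KLV}, also called the Assouad dimension of $\mu$, is
\[
\dreg\mu=\inf\left\{s\ge0 \ :\ \sup_{x\in F}\ \sup_{0<r<R}\ \left(\frac rR\right)^s\frac{\mu(B(x,R))}{\mu(B(x,r))}<\infty\right\}.
\]
It is finite exactly when $\mu$ is doubling. Write $\uloc(x,\mu)=\limsup_{r\to0}\log\mu(B(x,r))/\log r$, and let $T(\mu)$ be the asymptotic slope of the $L^q$-spectrum as $q\to-\infty$. Fraser and Howroyd \cite{FH} proved that
\begin{equation}\label{chain}
\sup_{x\in F}\uloc(x,\mu)\le T(\mu)\le\dreg\mu,
\end{equation}
and that for a strongly separated self-similar measure with ratios $c_i$ and weights $p_i$ all three numbers equal $\max_i\log p_i/\log c_i$. They restricted attention to that case on the grounds that doubling typically fails otherwise.

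Later work has weakened the separation assumption. Under the open set condition, doubling was characterised by Yung \cite{Yung} and by Yang, Yuan and Zhang \cite{YYZ}, and Anttila \cite{Anttila} showed that the same formula holds whenever the measure is doubling. Hare, Hare and Troscheit \cite{HHT} studied overlapping measures supported on an interval. They worked with the smaller quasi-Assouad dimension, which does not detect doubling, and assumed the weak separation condition or an asymptotic version of it.

The basic overlapping examples are the Bernoulli convolutions $\nu_\lambda$, $1/2<\lambda<1$. Yung \cite{Yung} proved that $\nu_\lambda$ is doubling when $1/\lambda$ is the golden ratio. Wang and Yang \cite{WY} proved that it is not doubling for the other multinacci numbers. They conjectured that the golden ratio is the only Pisot number in $(1,2)$ giving a doubling measure, and pointed out that no test for doubling was available outside the Pisot case.

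We solve this problem for all $\lambda$. The answer depends on the combinatorics of the expansions of the number $1$, and doubling turns out to be the rule: it holds on an open set of full measure, and for every $\lambda>0.5596$. More generally, for a self-similar measure on an interval, doubling is governed by the endpoints of the first level cylinders. It holds if the mass covering these points outweighs the mass of the cylinders ending there, and it fails if the reverse is true at one of them. For typical parameters we compute both quantities. We do not treat disconnected attractors, and we resolve the case of a tie only for unbiased Bernoulli convolutions.

\section{Results}

\subsection{Self-similar measures on an interval}

Let $S_i(x)=c_ix+d_i$, $i\in\I$, be finitely many maps with $0<c_i<1$, and let $p=(p_i)$ be a probability vector with positive entries. Let $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ be the associated self-similar measure. \emph{We assume throughout that its support $F$ is a non-degenerate interval.} For a word $w=w_1\cdots w_n$ write $S_w=S_{w_1}\circ\dots\circ S_{w_n}$ and $F_w=S_w(F)$. Put
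\[
s=\max_{i\in\I}\frac{\log p_i}{\log c_i}.
\]
The local dimension of $\mu$ at an endpoint $z$ of $F$ is the number $\alpha(z)>0$ defined by
\[
\sum_{i\,:\,S_i(z)=z}p_ic_i^{-\alpha(z)}=1.
\]
A \emph{junction} is a pair $(i,z)$ such that $z$ is an endpoint of $F$ and $S_i(z)$ is interior to $F$. We call $S_i(z)$ a \emph{junction point}. The mass which the other cylinders place near it is described by
\[
\kappa(i,z)=\uloc\Big(S_i(z),\ \sum_{j\ne i}p_j\,\mu\circ S_j^{-1}\Big).
\]

\begin{thm}\label{criterion}
If $\kappa(i,z)<\alpha(z)$ for every junction, then $\mu$ is doubling and
\begin{equation}\label{formula}
\dreg\mu=T(\mu)=\sup_{x\in F}\uloc(x,\mu)\le s.
\end{equation}
If $\kappa(i,z)>\alpha(z)$ for some junction, then $\mu$ is not doubling.
\end{thm}

When the two outer maps are the lightest, a condition on finitely many cylinders is enough. It applies even if $\kappa(i,z)=\alpha(z)$.

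\begin{thm}\label{light}
Suppose that each endpoint of $F$ is fixed by exactly one map, and that $p_i=c_i^s$ for these two maps. Suppose also that every junction point is interior to two cylinders $F_u$ and $F_v$, where neither of $u,v$ is a prefix of the other. Then $\mu$ is doubling and $\dreg\mu=s$.
\end{thm}

The assumption on the weights always holds for the natural measure, for which $s$ is the similarity dimension.

\subsection{Bernoulli convolutions}

Let $1/2<\lambda<1$ and $0<p<1$. The Bernoulli convolution $\nu_{\lambda,p}$ is the law of $\sum_{k\ge1}\omega_k\lambda^k$, where the $\omega_k$ are independent and equal $0$ or $1$ with probabilities $p$ and $1-p$. We write $\nu_\lambda=\nu_{\lambda,1/2}$.

An \emph{expansion of $1$} is a sequence $a\in\{0,1\}^{\mathbb{N}}$ with $\sum_{k\geq1}a_k\lambda^k=1$. It is \emph{doubly infinite} if both digits occur infinitely often. There is always a doubly infinite expansion of $1$, and we let $\V$ be the set of $\lambda$ for which there is only one. For $\lambda\in\V$, let $a$ be this expansion, and let $\bar a$ be obtained from it by exchanging the two digits. Define
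\begin{align*}
A_n&=\#\{\text{suffixes of }a_1\cdots a_n\text{ which are prefixes of }0a_1a_2\cdots\},\\
B_n&=\#\{\text{suffixes of }a_1\cdots a_n\text{ which are prefixes of }1\bar a_1\bar a_2\cdots\},
\end{align*}
counting the empty suffix in both cases. Finally, let
\[
\E=\Big\{\lambda\in\V\ :\ \sup_n\,\max\{A_n/B_n,\ B_n/A_n\}=\infty\Big\}.
\]
The following is our main result.

\begin{thm}\label{bernoulli}
Let $1/2<\lambda<1$. Then $\nu_\lambda$ is doubling if and only if $\lambda\notin\E$, and in that case
\[
\dreg\nu_\lambda=\frac{\log2}{\log(1/\lambda)}.
\]
\end{thm}

For the golden ratio $a=(10)^\infty$, and both $A_n$ and $B_n$ are $n/2+O(1)$. For the other multinacci numbers $a=(1^{m-1}0)^\infty$ with $m\ge3$, so $A_n\to\infty$ and $B_n\le3$. This recovers the results on $\nu_\lambda$ from \cite{Yung,WY}.

Let $\U$ be the set of $\lambda\in(1/2,1)$ for which $1$ has exactly one expansion, and let $\overline\U$ be its closure in $(1/2,1)$. Its largest element is $\lambda_{\mathrm{KL}}=0.55952\ldots$, the reciprocal of the Komornik--Loreti constant \cite{KL98}.

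\begin{cor}\label{exceptional}
We have $\overline\U\setminus\U\subset\E\subset\overline\U$. The set $\E$ is nowhere dense, has Lebesgue measure zero and Hausdorff dimension one, and $\sup\E=\lambda_{\mathrm{KL}}$.
\end{cor}

In particular, $\nu_\lambda$ is doubling whenever $1<1/\lambda<1.787$. This range contains infinitely many Pisot numbers, so the conjecture in \cite[Remark 1.1]{WY} is false.

There is also a consequence for densities. Kittle and Kogler \cite{KK} recently proved that the density $f$ of an absolutely continuous self-similar measure $\mu$ lies in $L^{1+\eps}$ for some $\eps>0$. Their key observation is that, for subsets $E$ of an interval $J$, the ratio $\mu(E)/\mu(3J)$ is uniformly small when $|E|/|J|$ is small. For a doubling measure and $J\subset F$ we may replace $3J$ by $J$. This is Muckenhoupt's $A_\infty$ condition, which implies that some negative power of $f$ is integrable on $F$, see \cite{CF}. Thus every absolutely continuous $\nu_\lambda$ with $\lambda\notin\E$ has an $A_\infty$ density on its support.

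\subsection{Typical self-similar measures}

For a probability vector $q=(q_i)_{i\in\I}$ write
\[
h(q)=-\sum_iq_i\log q_i,\qquad\chi(q)=-\sum_iq_i\log c_i,\qquad D(q\|p)=\sum_iq_i\log\frac{q_i}{p_i},
\]
and, when $\sum_ic_i>1$, put
\begin{equation}\label{gamma}
\gamma(p)=1+\min\left\{\frac{D(q\|p)}{\chi(q)}\ :\ h(q)\ge\chi(q)\right\}.
\end{equation}
Thus $\gamma(p)\ge1$, with equality exactly when $h(p)\ge\chi(p)$. A closely related exponent occurs in the multifractal analysis of Barral and Feng \cite{BF}.

\begin{thm}\label{typical}
Fix ratios $c_i\in(0,1/2)$ with $\sum_ic_i>1$. For Lebesgue almost every $(d_i)\in\mathbb{R}^{\I}$ for which $F$ is an interval, the following holds for all weights $p$. Let $\alpha$ be the smaller of the values of $\log p_i/\log c_i$ for the two maps fixing an endpoint of $F$.
\begin{enumerate}
\item If $\alpha>\gamma(p)$, then $\mu$ is doubling and \eqref{formula} holds.
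\item If $\alpha<\gamma(p)$, then $\mu$ is not doubling.
\end{enumerate}
\end{thm}

Both alternatives hold for non-empty open sets of weights: the first near the natural weights, and the second whenever $p_i>c_i$ for an outer map. For Bernoulli convolutions the transition takes a simple form.

\begin{thm}\label{biased}
For Lebesgue almost every $\lambda\in(1/2,1)$ and all $p\in(0,1)$,
\[
\dreg\nu_{\lambda,p}=\begin{cases}\dfrac{\log\min\{p,1-p\}}{\log\lambda}&\text{if }1-\lambda<p<\lambda,\\[2mm] \infty&\text{if }p<1-\lambda\text{ or }p>\lambda.\end{cases}
\]
\end{thm}

Exceptional parameters do occur: for the golden ratio only $p=1/2$ gives a doubling measure \cite{Yung}.

\section{Proofs}

Section \ref{sec:balls} reduces \eqref{formula} to an estimate at a single scale. We verify this estimate in two ways, proving Theorem \ref{criterion} in Section \ref{sec:criterion} and Theorem \ref{light} in Section \ref{sec:light}. Sections \ref{sec:bernoulli} and \ref{sec:exceptional} deal with unbiased Bernoulli convolutions. In Section \ref{sec:moving} we compute the local dimension at a point which moves with a parameter, and in Section \ref{sec:typical} we deduce Theorems \ref{typical} and \ref{biased}.

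We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ independent of the points, scales and words involved, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. We use $|\cdot|$ for Lebesgue measure and for the length of a word. We put $T_w=S_w^{-1}$ and $\mu_w=\mu\circ T_w$, and let $c_w$ and $p_w$ be the products of the ratios and weights along $w$. Except when discussing Bernoulli convolutions, we normalise so that $F=[0,1]$.

\subsection{From cylinders to balls}\label{sec:balls}

For $0<r\le1$ let $\Lambda_r=\{w: c_w<r\le c_{w^-}\}$, where $w^-$ is $w$ without its last letter. For $x\in F$ put
\[
\Lambda_r(x)=\{w\in\Lambda_r:x\in F_w\},\qquad W(x,r)=\sum_{w\in\Lambda_r(x)}p_w.
\]
Such sums are a standard tool for local dimensions, see \cite{FS,HHT}. Clearly
\begin{equation}\label{basic}
r^s\lesssim W(x,r)\le\mu(B(x,r)),
\end{equation}
so all upper local dimensions are at most $s$. Every cylinder containing $x$ has a child containing $x$, and hence $W(x,\theta r)\gtrsim W(x,r)$ for each fixed $\theta\in(0,1)$.

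If $z\in\{0,1\}$ and $r$ is small, then $\mu(B(z,r))=\sum_{S_i(z)=z}p_i\mu(B(z,r/c_i))$. So $r^{-\alpha(z)}\mu(B(z,r))$ is a convex combination of its values at the radii $r/c_i$, and by induction on the scale
\begin{equation}\label{ends}
\mu(B(z,r))\asymp\min\{r,1\}^{\alpha(z)}\qquad(r>0).
\end{equation}

\begin{prop}\label{reduction}
Suppose that there is a constant $C$ such that
\begin{equation}\label{star}
\mu(B(x,r))\le C\,W(x,r)\qquad(x\in F,\ 0<r\le1).
\end{equation}
Then \eqref{formula} holds, and in particular $\mu$ is doubling.
\end{prop}

\begin{proof}
Let $\tau>\sup_x\uloc(x,\mu)$. By \eqref{chain} and \eqref{basic} it suffices to prove that $\dreg\mu\le\tau$. Each $y\in F$ has a radius $r(y)<1$ with $\mu(B(y,r(y)))>Cr(y)^\tau$. Since $y\mapsto\mu(B(y,r))$ is lower semicontinuous and $F$ is compact, we may assume that $r(y)$ takes finitely many values. By \eqref{star}, the family $\mathcal{A}(y)=\Lambda_{r(y)}(y)$ satisfies
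\[
\sum_{v\in\mathcal{A}(y)}p_vc_v^{-\tau}\ge1.
\]
Let $x\in F$ and $0<r<R\le1$. Starting from $\Lambda_R(x)$, repeatedly replace any word $w$ with $c_w\ge r$ by the words $wv$, $v\in\mathcal{A}(T_wx)$. This never decreases $\sum p_wc_w^{-\tau}$. We end with a family $\mathcal{W}$ of words, none a prefix of another, which satisfy $x\in F_w$ and $r\lesssim c_w<r$. Therefore
\[
\mu(B(x,r))\ge\sum_{w\in\mathcal{W}}p_w\gtrsim r^\tau\sum_{w\in\mathcal{W}}p_wc_w^{-\tau}\ge\left(\frac rR\right)^\tau W(x,R)\gtrsim\left(\frac rR\right)^\tau\mu(B(x,R)).
\]
Radii $R>1$ cause no difficulty, because $\mu(B(x,1))\gtrsim1$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}: comparing masses at junctions}\label{sec:criterion}

Suppose that $\kappa(i,z)<\alpha(z)-\delta$ for all junctions, where $\delta>0$. Let $x\in F\setminus F_i$ and $r\le1$, and suppose that $B(x,r)$ meets $F_i$. The point of $F_i$ nearest to $x$ is a junction point $e=S_i(z)$. With $\rho=r-|x-e|$ we have $B(x,r)\cap F_i\subset B(e,\rho)\subset B(x,r)$. Hence, by \eqref{ends},
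\[
\mu_i(B(x,r))\lesssim\rho^{\alpha(z)}\lesssim\rho^\delta\mu(B(e,\rho))\le r^\delta\mu(B(x,r)).
\]
It follows that there are $C$ and $r_0\in(0,1)$ such that, for all $x\in F$ and $r\le r_0$,
\[
\mu(B(x,r))\le(1+Cr^\delta)\sum_{i\,:\,x\in F_i}p_i\,\mu(B(T_ix,r/c_i)).
\]
Apply this inequality repeatedly to each term until its radius exceeds $r_0$. Along each branch the radii grow at least geometrically, so the product of the error factors is bounded. We obtain $\mu(B(x,r))\lesssim W(x,r/r_0)\lesssim W(x,r)$. For $r>r_0$ we have $W(x,r)\gtrsim1$. Thus \eqref{star} holds and Proposition \ref{reduction} applies.

Now suppose that $\kappa(i,z)>\alpha(z)+\delta$ for some junction, say with $z=0$, and let $e=S_i(0)$. The interval $(e-r,e)$ misses $F_i$, so its measure is at most $r^{\alpha(0)+\delta}$ for arbitrarily small $r$. The concentric interval which is four times as long contains $B(e,r)$, and so has measure $\gtrsim r^{\alpha(0)}$. Hence $\mu$ is not doubling. \qed

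\subsection{Proof of Theorem \ref{light}: counting branch points}\label{sec:light}

Here $\alpha(0)=\alpha(1)=s$, so by Proposition \ref{reduction} it suffices to prove \eqref{star}. Fix $x$ and $r$, and let $\mathcal{T}$ be the tree of all prefixes of words in $\Lambda_r(x)$. Its leaves form $\Lambda_r(x)$, and its internal vertices are the words with $x\in F_w$ and $c_w\ge r$. Put $g_w=p_wc_w^{-s}$. This quantity does not decrease when $w$ is extended.

By self-similarity,
\[
\mu=\sum_{w\in\Lambda_r(x)}p_w\mu_w+\sum_{w\text{ internal}}\ \sum_{i\,:\,x\notin F_{wi}}p_{wi}\mu_{wi}.
\]
Let $\mathcal{N}$ be the set of internal vertices $w$ such that $T_wx$ is within $r/c_w$ of a junction point. A term of the double sum charges $B(x,r)$ only if $w\in\mathcal{N}$. By \eqref{ends}, it then contributes $\lesssim p_{wi}(r/c_{wi})^s\lesssim g_wr^s$. Since $g_wr^s\asymp p_w$ for leaves, it remains to show that
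\begin{equation}\label{leaves}
\sum_{w\in\mathcal{N}}g_w\lesssim\sum_{w\in\Lambda_r(x)}g_w.
\end{equation}
By the monotonicity of $g$, it is enough to assign to each $w\in\mathcal{N}$ a leaf descending from it, using each leaf a bounded number of times.

Call a vertex a \emph{branch point} if it has at least two children in $\mathcal{T}$, and order the children of each vertex. From a branch point, move to its second child and then always to the first child, until a leaf is reached. This map from branch points to leaves is injective: the branch point is the last place where the path to the leaf does not take the first child.

By hypothesis there are $\eta>0$ and $k\in\mathbb{N}$ such that every point within $\eta$ of a junction point lies in $F_u\cap F_v$ for two words of length at most $k$, neither a prefix of the other. Let $K=\max\{\eta^{-1},c_{\min}^{-k}\}$. If $w\in\mathcal{N}$ and $c_w\ge Kr$, then $wu$ and $wv$ belong to $\mathcal{T}$ for such a pair $u,v$. Their longest common prefix is a branch point fewer than $k$ generations below $w$, and we assign its leaf to $w$. Each leaf is used at most $k$ times in this way. If $c_w<Kr$, then all leaves below $w$ are a bounded number of generations away, and we assign any one of them. This proves \eqref{leaves}. \qed

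\subsection{Proof of Theorem \ref{bernoulli}: Bernoulli convolutions}\label{sec:bernoulli}

Write $\nu=\nu_\lambda$. We use $S_i(x)=\lambda(x+i)$ for $i=0,1$. Then $F=[0,L]$ with $L=\lambda/(1-\lambda)>1$, and $F_0=[0,\lambda L]$, $F_1=[\lambda,L]$. The reflection $x\mapsto L-x$ preserves $\nu$ and exchanges the digits. Also $\lambda^s=1/2$, and \eqref{basic} and \eqref{ends} give
\begin{equation}\label{crude}
\nu(J)\gtrsim|J|^s\ \text{ for every interval }J\subset F,\qquad\nu([0,r])=\nu([L-r,L])\lesssim r^s.
\end{equation}

The intervals $S_i((0,L))$ cover $(0,L)$. It follows that a word $w$ begins a doubly infinite expansion of $1$ if and only if $1$ is interior to $F_w$. The junction points are $\lambda=S_0(1)$ and its reflection $\lambda L$. So if $\lambda\notin\V$, then Theorem \ref{light} applies and $\dreg\nu=s$. From now on we assume that $\lambda\in\V$.

\subsubsection{The measure near the point $1$}

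Let $\sigma$ be the left shift, and let $y_k=T_{a_1\cdots a_k}(1)\in(0,L)$ be the point with digits $\sigma^ka$. By uniqueness $y_k\notin(\lambda,\lambda L)$, and so
\begin{equation}\label{gap}
y_k\le\lambda\ \text{ if }a_{k+1}=0,\qquad y_k\ge\lambda L\ \text{ if }a_{k+1}=1.
\end{equation}
Taking $k=0$ gives $\lambda L\le1$, so that $L-1\le\lambda<2/3$. Since $y_{k+1}=y_k/\lambda-a_{k+1}$, induction gives $L-1\le y_k\le1$ for all $k$.

The reflected points $L-y_k$ satisfy \eqref{gap} with $\bar a$ in place of $a$. Put $\theta=\lambda(L-1)$. If two shifts of $a$ or $\bar a$ agree in exactly their first $\ell$ digits, then by \eqref{gap} the lexicographically larger one represents the larger point, and the two points are between $\theta\lambda^\ell$ and $L\lambda^\ell$ apart. In particular,
\begin{equation}\label{lex}
\bar a\le\sigma^ka\le a\qquad(k\ge0).
\end{equation}

For $k\ge1$ let $w(k)=a_1\cdots a_{k-1}\bar a_k$, $G_k=F_{w(k)}$ and $\nu^{(k)}=2^{-k}\nu\circ T_{w(k)}$. Then $\nu=\sum_k\nu^{(k)}$. There are two cases.
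\begin{itemize}
\item If $a_k=0$, then $G_k$ lies to the right of $1$, at distance $\Delta_k=\lambda^k(1-y_k)$. Let $\ell_k\in[0,\infty]$ be the length of the longest common prefix of $\sigma^ka$ and $a$.
\item If $a_k=1$, then $G_k$ lies to the left of $1$, at distance $\Delta_k=\lambda^k(y_k-(L-1))$. Let $\ell_k$ be the length of the longest common prefix of $\sigma^ka$ and $\bar a$.
\end{itemize}
In both cases $\theta\lambda^{k+\ell_k}\le\Delta_k\le L\lambda^{k+\ell_k}$. Moreover, $A_n-1$ is the number of $k$ with $a_k=0$ and $k\le n\le k+\ell_k$, and $B_n-1$ is the corresponding number with $a_k=1$. We claim that
\begin{align}
\nu((1,1+\theta\lambda^n))&\lesssim A_n\lambda^{ns},\label{upper}\\
\nu(J)&\gtrsim A_n|J|^s\quad\text{for intervals }J\subset F\cap[1+L\lambda^n,\,1+2L\lambda^{n-1}].\label{lower}
\end{align}
In \eqref{upper}, the terms $\nu^{(k)}$ with $k>n$ have total mass $\lambda^{ns}$. A term with $k\le n$ contributes only if $k$ is counted by $A_n$, and it then contributes $\lesssim\lambda^{ns}$ by \eqref{crude}. In \eqref{lower}, each $k\le n-3$ counted by $A_n$ satisfies $J\subset G_k$, because $\Delta_k\le L\lambda^n$ and $|G_k|\ge2L\lambda^{n-1}$. For these $k$, \eqref{crude} gives $\nu^{(k)}(J)\gtrsim|J|^s$. Hence $\nu(J)\gtrsim\max\{1,A_n-4\}|J|^s$, proving the claim. The same estimates hold to the left of $1$, with $B_n$ in place of $A_n$.

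If $\nu$ is doubling, then for large $n$ the intervals $[1+L\lambda^n,1+2L\lambda^n]$ and $(1-\theta\lambda^n,1)$ have comparable measures. Hence $A_n\lesssim B_n$, and similarly $B_n\lesssim A_n$. So $\lambda\notin\E$.

\subsubsection{A combinatorial lemma}

For the converse we need to know that the two counts cannot fall quickly.

\begin{lma}\label{slow}
If $A_n\le CB_n$ for all $n$, then the differences $A_{n+1}-A_n$ and $B_{n+1}-B_n$ all lie in $[-2C,1]$.
\end{lma}

\begin{proof}
The upper bound is clear. Call a non-empty prefix of $0a$ an \emph{$A$-word}, and a non-empty prefix of $1\bar a$ a \emph{$B$-word}. Say that such a word \emph{expects} the digit which follows it in that sequence. Exchanging the digits turns $A$-words into $B$-words and vice versa, and it exchanges the expected digit. By \eqref{lex}, an $A$-word which is a suffix of $a_1\cdots a_n$ expects a digit at least $a_{n+1}$, and a $B$-word which is a suffix of $a_1\cdots a_n$ expects a digit at most $a_{n+1}$.

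Suppose that exactly $h\ge1$ suffixes of $a_1\cdots a_n$ are $A$-words which do not expect $a_{n+1}$. Then $A_{n+1}\ge A_n-h$, all these words expect $1$, and $a_{n+1}=0$. The longest is $0a_1\cdots a_m$ for some $m\ge0$, and so $a_{m+1}=1$. The other $h-1$ are suffixes of $a_1\cdots a_m$ which expect $a_{m+1}$. Counting the empty suffix, we get $A_{m+1}\ge h$. On the other hand, any $B$-word which is a suffix of $a_1\cdots a_m$ is also a suffix of $a_1\cdots a_n$, and therefore expects $0$. So only the empty suffix and the suffix $1$ contribute to $B_{m+1}$. Hence $h\le A_{m+1}\le CB_{m+1}\le2C$.

Suppose instead that exactly $h\ge1$ suffixes of $a_1\cdots a_n$ are $B$-words which do not expect $a_{n+1}$. They expect $0$, and $a_{n+1}=1$. The longest is $1\bar a_1\cdots\bar a_m$, where again $a_{m+1}=1$. Exchanging the digits in the others gives $A_{m+1}\ge h$. Exchanging the digits in a $B$-word which is a suffix of $a_1\cdots a_m$ gives an $A$-word which is a suffix of $a_1\cdots a_n$, and this expects $1$. So the $B$-word expects $0$. As before, $B_{m+1}\le2$ and $h\le2C$.
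\end{proof}

\subsubsection{The dimension}

Suppose that $\lambda\in\V\setminus\E$, so that $A_n\asymp B_n$. We show that for all closed intervals $J\subset J'\subset F$,
\begin{equation}\label{target}
\nu(J')\lesssim Q^s(1+\log Q)\,\nu(J),\qquad\text{where }Q=|J'|/|J|.
\end{equation}
This gives $\dreg\nu\le s$. Equality then follows from \eqref{chain}, since the local dimension at $0$ is $s$.

If $J'$ contains none of the points $0,\lambda,\lambda L,L$, then each $F_i$ either contains $J'$ or misses it. So $\nu(J')=\frac12\sum\nu(T_iJ')$ and $\nu(J)=\frac12\sum\nu(T_iJ)$, where both sums are over the $i$ with $J'\subset F_i$. Thus \eqref{target} for the pairs $T_iJ\subset T_iJ'$ implies \eqref{target} for $J\subset J'$ \emph{with the same constant}. Each such step multiplies lengths by $1/\lambda$, so only finitely many steps are possible. It therefore suffices to treat intervals $J'$ containing one of the four points.

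If $J'$ contains $0$ or $L$, or if $|J'|$ is bounded below, then \eqref{target} follows from \eqref{crude}. By symmetry we may assume that $J'$ is short and contains $\lambda$, so that $J'\subset F_0$. By \eqref{crude}, $\nu(J')\lesssim\nu(T_0J')+|J'|^s\lesssim\nu(T_0J')$. Also $\nu(J)\ge\frac12\nu(T_0J)$. Applying $T_0$, we may finally assume that $J'$ is short and contains $1$.

Choose $n$ with $\theta\lambda^{n+1}\le|J'|<\theta\lambda^n$. By \eqref{upper} and its left-hand version, $\nu(J')\lesssim A_n|J'|^s$. The interval $J$ contains an interval $J_0$ of length $|J|/4$ whose distance $\Delta$ from $1$ lies in $[|J|/4,|J'|]$. Choose $m$ with $L\lambda^m\le\Delta<L\lambda^{m-1}$. Then \eqref{lower} or its left-hand version applies to $J_0$ and gives $\nu(J)\gtrsim A_m|J|^s$. Since $|m-n|\lesssim1+\log Q$, Lemma \ref{slow} gives $A_n\lesssim(1+\log Q)A_m$. This proves \eqref{target}, and with it the theorem. \qed

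\subsection{Proof of Corollary \ref{exceptional}: the exceptional parameters}\label{sec:exceptional}

We use the following known facts. The set $\U$ is Lebesgue null \cite{EJ}. Every sequence with $\bar a<\sigma^ka<a$ for all $k\ge1$ is the expansion of $1$ for some $\lambda\in\U$, see \cite{EJK}. By \cite{KL07}, $\overline\U$ consists of those $\lambda\in\V$ for which no shift of $a$ equals $\bar a$. Moreover, $\overline\U\setminus\U$ is countable and dense in $\overline\U$, and $a$ is periodic for each of its elements. (In \cite{KL07} the parameter is $1/\lambda$, and $a$ is the quasi-greedy expansion of $1$.)

Let $\lambda\in\V$ and $k\ge1$. Since $y_{k-1}\in[L-1,1]$, the equality $y_k=1$ forces $a_k=0$, and $y_k=L-1$ forces $a_k=1$. In either case $\ell_k=\infty$. If $\lambda\notin\overline\U$, then $\sigma^ka=\bar a$ for some $k$. The two equalities then occur alternately along the multiples of $k$, so $A_n\asymp n\asymp B_n$ and $\lambda\notin\E$. If $\lambda\in\overline\U\setminus\U$, then $y_k=1$ infinitely often and $A_n\to\infty$. In this case $a$ has finitely many shifts and none equals $\bar a$, so $B_n$ is bounded and $\lambda\in\E$. This proves the inclusions. Hence $\overline\E=\overline\U$, and all the claims follow except the one about dimension.

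Fix $m\ge3$. Put $H_j=(01)^j10$, and define words
\[
X_1=1^m,\qquad X_{j+1}=X_jH_jZ_jX_j,
\]
where $Z_j$ is any concatenation of $n_j$ blocks of the form $u10$ with $u\in\{0,1\}^{m-2}$. Let $a=\lim_jX_j$. We fix $(n_j)$ growing so fast that the freely chosen digits occupy a set of positions of density $1-2/m$.

The word $0^m$ does not occur in $a$, so $\sigma^ka>\bar a$ for all $k$. By induction on $j$, each non-initial occurrence of $1^m$ in $X_j$ begins a copy of some $X_i$, $i<j$, which is either a suffix of $X_j$ or is followed by $H_l$ with $l>i$. Now $a$ begins with $X_i(01)^i1$, whereas $X_iH_l$ begins with $X_i(01)^i0$. Hence $\sigma^ka<a$ for all $k\ge1$, and $a$ is the expansion of $1$ for some $\lambda\in\U$. The words $0X_1,\dots,0X_j$ are suffixes of $X_{j+1}$, so $A_n$ is unbounded. Since $B_n\le m+1$, we have $\lambda\in\E$.

Suppose that two such sequences $a,a'$, with parameters $\lambda,\lambda'$, first differ at $a_{n+1}=0$, $a'_{n+1}=1$. Let $P(x)=\sum_{k\le n}a_kx^k+x^{n+1}$. By \eqref{gap}, $P(\lambda)\ge1$ and $P(\lambda')\le1-(\lambda')^{n+1}(L'-1)$, where $L'=\lambda'/(1-\lambda')$. Here $L'-1\ge2^{-m-1}$, because $a'_{m+1}=0$. Since $0\le P'\le9$ on $[0,2/3]$, we obtain $|\lambda-\lambda'|\ge2^{-n-m-2}/9$. Choosing the free digits independently and uniformly, the mass distribution principle gives $\dim_{\mathrm{H}}\E\ge1-2/m$. Now let $m\to\infty$. \qed

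\subsection{The local dimension at a moving point}\label{sec:moving}

Let the $c_i$ and $d_i$ be $C^1$ functions of a parameter $t$ in an open interval, and suppose that for every $t$
\begin{equation}\label{cover}
\bigcup_{i\in\I}S_i^t((0,1))=(0,1).
\end{equation}
Write $\pi_t\colon\I^{\mathbb{N}}\to[0,1]$ for the coding map and $\mu_{t,p}$ for the self-similar measure, and let $\chi_t$ and $\gamma_t$ be as in \eqref{gamma}. The next proposition uses the transversality method of \cite{PS,Solomyak}. The idea that one prescribed point behaves typically for almost every parameter is familiar from Schmeling's work on $\beta$-transformations \cite{Schmeling}.

\begin{prop}\label{moving}
Let $x(t)\in(0,1)$ be $C^1$, and assume the following.
\begin{itemize}
\item[(T)] If $x(t)=\pi_t(\omega)$, then $x'(t)\ne\partial_t\pi_t(\omega)$.
\item[(AC)] For every positive rational probability vector $q$, the measure $\mu_{t,q}$ is absolutely continuous for almost every $t$ with $h(q)>\chi_t(q)$.
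\end{itemize}
Then for almost every $t$ and all $p$, the local dimension of $\mu_{t,p}$ at $x(t)$ exists and equals $\gamma_t(p)$.
\end{prop}

\begin{proof}
If $p_i\ge c_i^\eps p_i'$ for all $i$, then summing over the words in $\Lambda_r$ whose cylinders meet $B(x,r)$ gives $\mu_{t,p}(B(x,2r))\gtrsim r^\eps\mu_{t,p'}(B(x,r))$. So upper and lower local dimensions are continuous in $p$, as is $\gamma_t(p)$. It is therefore enough to treat a fixed $p$.

We also restrict $t$ to a compact interval $U$, and take $c_{\min}$ and $c_{\max}$ over $U$. By (T) and compactness, $|x'(t)-\partial_t\pi_t(\omega)|$ is bounded above, and it is bounded away from zero wherever $|x(t)-\pi_t(\omega)|$ is below a fixed threshold. Consequently, uniformly in $\omega$ and $\rho$,
\begin{equation}\label{sublevel}
|\{t\in U:|x(t)-\pi_t(\omega)|\le\rho\}|\lesssim\rho.
\end{equation}

\emph{Step 1: the lower bound.} Let $\eps>0$. After subdividing $U$, we may assume that $c_w(t)\le e^{\eps|w|}c_w(t')$ for all $w$ and all $t,t'\in U$. Call $w$ \emph{near} at $t$ if $\operatorname{dist}(x(t),F_w^t)\le c_w(t)/c_{\min}$. This includes every $w\in\Lambda^t_r$ whose cylinder meets $B(x(t),r)$. By \eqref{sublevel}, the integral of $1/c_w(t)$ over the parameters at which $w$ is near is $\lesssim e^{\eps|w|}$.

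There are at most $e^{nh(q)}$ words of length $n$ with letter frequencies $q$. Each has $c_w(t)=e^{-n\chi_t(q)}$ and $p_w=e^{-n(h(q)+D(q\|p))}$. The number of possible $q$ is polynomial in $n$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $t$, all large $n$ and all $q$, at most $e^{n(h(q)-\chi_t(q)+2\eps)}$ of these words are near. So near words occur only if $h(q)\ge\chi_t(q)-2\eps$, and their total weight is at most $e^{-n(\chi_t(q)+D(q\|p)-2\eps)}$.

Words in $\Lambda_r^t$ have $n\asymp\log(1/r)$ and $e^{-n\chi_t(q)}<r$. Summing over $n$ and $q$, we see that the lower local dimension at $x(t)$ is at least
\[
1+\min\{D(q\|p)/\chi_t(q):h(q)\ge\chi_t(q)-2\eps\}-O(\eps).
\]
By compactness this tends to $\gamma_t(p)$ as $\eps\to0$.

\emph{Step 2: reduction of the upper bound.} Fix $\eps>0$, a positive probability vector $q$, and an interior point $t_0$ of $U$ at which $\mu_{t_0,q}$ is absolutely continuous. Put $g=1+D(q\|p)/\chi_{t_0}(q)$. We will prove that
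\begin{equation}\label{local}
\uloc(x(t),\mu_{t,p})\le g+O(\eps)\quad\text{for almost every $t$ in a neighbourhood of $t_0$,}
\end{equation}
where the implied constant depends only on $U$ and $p$.

This suffices. Indeed, countably many such neighbourhoods cover the set of possible $t_0$. By (AC) and the continuity of $\chi_t$, the upper local dimension is then at most $1+D(q\|p)/\chi_t(q)$ for almost every $t$ and all positive rational $q$ with $h(q)>\chi_t(q)$. These $q$ are dense in $\{h\ge\chi_t\}$, because $h-\chi_t$ is concave and takes the value $\log\sum_ic_i>0$ at the vector proportional to $(c_i)$.

\emph{Step 3: an estimate at $t_0$.} In this step everything refers to the parameter $t_0$. Write $\Delta(y)=\min\{y,1-y\}$. There is $\delta>0$ such that every $y\in(0,1)$ has a letter $i$ with
\[
\Delta(T_iy)\ge\min\{2\delta,\ \Delta(y)/c_{\max}\}.
\]
To see this, use a map fixing the endpoint when $y$ is close to $0$ or $1$, and use \eqref{cover} and compactness otherwise. Thus we can choose letters so that the orbit of $y$ enters $K=[2\delta,1-2\delta]$, in a time bounded in terms of $\Delta(y)$, and then stays there. Put
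\[
\mathcal{A}_\rho(y)=\{v\in\Lambda_\rho:T_vy\in K\},\qquad P_\rho(y)=\sum_{v\in\mathcal{A}_\rho(y)}p_v.
\]
For small $\rho$ and all $y\in[\delta,1-\delta]$, the family $\mathcal{A}_\rho(y)$ is non-empty, and so $P_\rho(y)\ge\rho^{2s}$. We claim that the set
\[
Y_\rho=\{y\in[0,1]:P_\rho(y)<\rho^{g+\eps}\}
\]
satisfies $|Y_\rho|\to0$ as $\rho\to0$.

The density $f$ of $\mu_{t_0,q}$ satisfies $f=\sum_{w\in\Lambda_r}q_wc_w^{-1}f\circ T_w$. So $\{f>0\}$ has positive lower density at every point of $[0,1]$, and hence $f>0$ almost everywhere there (compare \cite{MS}). Given $\xi>0$, choose $b>0$ with $|\{y\in[0,1]:f(y)<2b\}|<\xi$. Then choose $M$ so that the set $E=\{y:\Delta(y)\ge1/M,\ f(y)\le M\}$ satisfies $\int_Ef>1-b\xi/2$. Let
\[
\Gamma_r=\{w\in\Lambda_r:p_w\ge q_wr^{g-1+\eps/2}\},\qquad f_r=\sum_{w\in\Gamma_r}q_wc_w^{-1}(f\mathbf{1}_E)\circ T_w.
\]
By the law of large numbers, $\sum_{w\in\Gamma_r}q_w\to1$. So $f_r\le f$ and $\int(f-f_r)<b\xi$ for small $r$. Therefore $f_r(y)\ge b$ outside a set of measure $2\xi$, and for these $y$
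\[
\sum_{w\in\Lambda_r\,:\,T_wy\in E}p_w\ge\frac{b\,c_{\min}}{M}\,r^{g+\eps/2}.
\]
Let $\rho=\theta r$, where $\theta>0$ is small in terms of $M$. Each word in the last sum extends, by a number of letters bounded in terms of $M$, to a word in $\mathcal{A}_\rho(y)$. Hence $P_\rho(y)\ge\rho^{g+\eps}$ once $\rho$ is small. This gives $|Y_\rho|\le2\xi$ and proves the claim.

\emph{Step 4: iteration.} Put $y_w(t)=T_w^tx(t)$. If $y_w(t)\in[0,1]$, then $y_w(t)=\pi_t(\omega)$ for some $\omega$. Differentiating the identity $x-\pi(w\omega)=c_w\cdot(y_w-\pi(\omega))$ at this $t$ gives
\[
c_w(t)\,y_w'(t)=x'(t)-\partial_t\pi_t(w\omega)+O(c_w(t)).
\]
So for all sufficiently long $w$ we have $|y_w'(t)|\asymp1/c_w(t)$ whenever $y_w(t)\in[0,1]$.

Let $\eta=c_{\min}\delta/4$. A \emph{state} is a pair $(J,w)$, where $w$ is such a long word and $J\subset U$ is an interval with
\[
y_w(J)\subset[\delta,1-\delta],\qquad|y_w(J)|\ge\eta/2.
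\]
For a state we have $|J|\lesssim c_{\max}^{|w|}$ and $|\partial_t\log c_w|\lesssim|w|$. So $y_w$ is monotone on $J$, and $|y_w'|$ varies there by a bounded factor. By Step 3 we can fix a small $\rho$ such that, for every state,
\begin{equation}\label{rare}
|\{t\in J:y_w(t)\in Y_\rho\}|\le\eps|J|.
\end{equation}
The objects $\Lambda_\rho$, $\mathcal{A}_\rho$, $P_\rho$ and $Y_\rho$ still refer to $t_0$. Choose a neighbourhood $U_0\subset U$ of $t_0$ such that $c_v(t)<\rho$ and $|T_v^t-T_v^{t_0}|\le\eta/4$ on $[0,1]$, for all $t\in U_0$ and $v\in\Lambda_\rho$. Take a long word $w_0$ with $y_{w_0}(t_0)\in K$. The derivative estimate gives a state $(J_0,w_0)$ such that $J_0\subset U_0$ is a neighbourhood of $t_0$.

Given a state $(J,w)$ with $J\subset U_0$, divide $J$ into intervals $J'$ with $\eta\rho\le|y_w(J')|\le2\eta\rho$. Call $J'$ \emph{bad} if $y_w(J')\subset Y_\rho$. Fix a point $\zeta\in y_w(J')$, lying outside $Y_\rho$ unless $J'$ is bad. Then $(J',wv)$ is a state for every $v\in\mathcal{A}_\rho(\zeta)$. Indeed, for $t\in J'$,
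\[
|y_{wv}(t)-T_v^{t_0}\zeta|\le\eta/4+2\eta/c_{\min}\le\delta,
\]
and $|y_{wv}(J')|\ge\eta\rho/c_v(t_0)-\eta/2\ge\eta/2$.

Now choose $t$ uniformly in $J_0$ and construct a random sequence of states, starting from $(J_0,w_0)$. At the $k$th step, pass to the interval $J'$ containing $t$, with its point $\zeta_k$, and choose $v_k\in\mathcal{A}_\rho(\zeta_k)$ with probability $p_{v_k}/P_\rho(\zeta_k)$. Given the states so far, $t$ is uniform in the current interval. By \eqref{rare}, each step is therefore bad with conditional probability at most $\eps$. By the strong law for bounded martingale differences, almost surely at most $2\eps n$ of the first $n$ steps are bad for all large $n$.

By Fubini's theorem, for almost every fixed $t\in J_0$ and all large $n$, the sequences $(v_1,\dots,v_n)$ with at most $2\eps n$ bad steps have total probability at least $1/2$. Each of them has probability
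\[
\prod_{k=1}^n\frac{p_{v_k}}{P_\rho(\zeta_k)}\le p_{v_1\cdots v_n}\,\rho^{-n(g+\eps+4s\eps)}.
\]
None of the words $w_0v_1\cdots v_n$ is a prefix of another. At the parameter $t$, their cylinders contain $x(t)$ and have length less than $\rho^n$. Hence
\[
\mu_{t,p}(B(x(t),\rho^n))\ge\tfrac12\,p_{w_0}\,\rho^{n(g+\eps+4s\eps)}
\]
for all large $n$, which proves \eqref{local}.
\end{proof}

Condition (T) is only tested where $x(t)=\pi_t(\omega)$. It is therefore unaffected by affine changes of coordinates which depend smoothly on $t$, and we may check it without normalising $F$.

\subsection{Proof of Theorems \ref{typical} and \ref{biased}: typical parameters}\label{sec:typical}

\subsubsection{Typical translations}

We use the fixed points $z_i=d_i/(1-c_i)$ as parameters. Then $\pi(\omega)=\sum_ib_i(\omega)z_i$, where
\[
b_i(\omega)=(1-c_i)\sum_{k\,:\,\omega_k=i}c_{\omega_1\cdots\omega_{k-1}}.
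\]
The $b_i(\omega)$ are non-negative and sum to $1$, and $b_{\omega_1}(\omega)\ge1-c_{\omega_1}$. So for $i\ne j$ and all $\omega,\omega'$,
\begin{equation}\label{trans}
\frac{\partial}{\partial z_i}\big(\pi(i\omega')-\pi(j\omega)\big)\ge1-c_i-c_j>0.
\end{equation}
After discarding finitely many hyperplanes, we may therefore assume that the $z_i$ are distinct and that no two of the intervals $S_i([\min_jz_j,\max_jz_j])$ share an endpoint. The remaining parameters for which $F$ is an interval form an open set, on which \eqref{cover} holds after normalisation. The order of the endpoints of the $F_i$ is locally constant there.

Work in a small box of parameters. Fix a junction $(i,z)$ and a letter $j\ne i$ with $S_i(z)\in F_j$. At least one such $j$ exists, and $x=T_jS_i(z)$ is interior to $F$. Let $t=z_i$ vary with the other fixed points frozen. Then (T) follows from \eqref{trans}. When all ratios are less than $1/2$ and $h(q)>\chi(q)$, the self-similar measure with weights $q$ is absolutely continuous for almost every translation vector \cite{JPS}. By Fubini's theorem, (AC) holds on almost every line in the $z_i$ direction.

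Proposition \ref{moving} and Fubini's theorem now show that the local dimension of $\mu$ at $x$ equals $\gamma(p)$ for almost every parameter and all rational $p$. By continuity this extends to all $p$. There are finitely many choices of $i$, $z$ and $j$, so for almost every parameter $\kappa(i,z)=\gamma(p)$ for all junctions and all $p$. Theorem \ref{typical} follows from Theorem \ref{criterion}. \qed

\subsubsection{Biased Bernoulli convolutions}

Take $t=\lambda$ and $x=1$, in the coordinates of Section \ref{sec:bernoulli}. If $\sum_k\omega_k\lambda^k=1$, then this series has positive derivative in $\lambda$, so (T) holds on all of $(1/2,1)$. By \cite[Theorem A]{SS}, for $\lambda$ outside a set of Hausdorff dimension zero, $\nu_{\lambda,q}$ is absolutely continuous whenever $h(q,1-q)>\log(1/\lambda)$. This gives (AC). By Proposition \ref{moving} and reflection, for almost every $\lambda$ and all $p$, both junctions have $\kappa=\gamma(p,1-p)$.

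The endpoint exponents are $\log p/\log\lambda$ and $\log(1-p)/\log\lambda$. If $\max\{p,1-p\}>\lambda$, then one of them is less than $1\le\gamma$, and $\nu_{\lambda,p}$ is not doubling by Theorem \ref{criterion}. If $\max\{p,1-p\}<\lambda$, then both exceed $1$. In this case also
\[
h(p,1-p)\ge-\log\max\{p,1-p\}>\log(1/\lambda),
\]
so $\gamma=1$ and \eqref{formula} holds. The larger endpoint exponent equals $s=\log\min\{p,1-p\}/\log\lambda$, and hence $\dreg\nu_{\lambda,p}=s$. \qed

\end{document}
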